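\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\lex}{{\mathrm{lex}}}
\newcommand{\supp}{{\mathrm{supp}}}
\newcommand{\cont}{{2^{\aleph_0}}}
\newcommand{\cerCF}{\mathrm{co}\text{-}\omega\mathrm{erCF}}
\newcommand{\bLambda}{\boldsymbol{\Lambda}}

\begin{document}

\title{A short proof of the $\omega$-automatic Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kuske proved that an $\omega$-automatic graph of size continuum has
  a clique or an anticlique of the same size that is described by a
  co-context-free $\omega$-language. We give a short proof of this
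  theorem in its full form, for any finite number of colours and for
  non-injective presentations. It uses only Ramsey's theorem and
  textbook facts about regular and context-free languages.

  The homogeneous set is obtained by mixing two ultimately periodic
  words along a chain of subsets of $\bN$. Homogeneity then amounts to
  one equation in a finite $\omega$-semigroup.
\end{abstract}

\maketitle

\section*{Introduction}

Ramsey's theorem \cite{Ram30} finds an infinite clique or anticlique
in any infinite graph. Its analogue for the continuum is false:
Sierpi\'nski \cite{Sie33} gave a graph on the reals in which all
cliques and anticliques are countable. Kuske \cite{Kus10} showed that
no such example is $\omega$-automatic in the sense of \cite{BluG04},
i.e., given by B\"uchi automata that read names of nodes. His theorem
provides a clique or anticlique of size $\cont$ together with a set of
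names for it that is co-context-free and contains a lexicographic copy
of the real line. He also showed that one cannot ask for a
context-free set of names, and that the theorem fails for ternary
hypergraphs.

Kuske's proof continues an argument of B\'ar\'any, Kaiser, and Rubin
\cite[Section~3]{BarKR08}. First, many names are selected such that no
finite change to one of them yields a name of the node denoted by a
later one. A simultaneous Ramsey factorisation and the pigeonhole
principle single out two of these names. They are then modified, and
the factorisation is coarsened, until three semigroup elements are
idempotent and satisfy certain absorption laws. Finally, the two words
are shuffled along an almost disjoint family of sets, and the result
is analysed by adapting Lemmas~3.4 and~3.5 of \cite{BarKR08}. We know
of no other proof of the full statement. (The bare existence of a
large homogeneous set also follows from the theorems of Silver and
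Galvin on Borel relations, see \cite{Kec95}, but these give no
language-theoretic bound.)

We simplify the proof in two places. First, we cover all
$\omega$-words by countably many sets of the form $uW^\omega$. One of
them contains names of two different nodes, and since it is regular,
these names can be taken ultimately periodic
(Lemma~\ref{L-fork}). This replaces the selection of names and their
simultaneous factorisation. Second, we shuffle along a \emph{chain} of
sets. Two almost disjoint sets differ in both directions, so one has
to control how two kinds of differences interleave. Two members of a
chain differ in one direction only. The coarsening and the two shuffle
lemmas therefore give way to a direct computation
(Prop.~\ref{P-homogeneous}). It remains to find a suitable chain that
is co-context-free (Lemma~\ref{L-N}).

Several ingredients are taken from earlier work. The plan of
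substituting two words into a fixed co-context-free language that
codes the branches of the binary tree is Kuske's. Mixing two words of
the same idempotent value goes back to \cite{KusL08,BarKR08}, and the
transitivity argument in Prop.~\ref{P-homogeneous} is the one from
\cite[Lemma~3.3]{BarKR08}. The covering is a form of B\"uchi's
\cite{Buc62}. Ultimately periodic words were studied in \cite{CalNP94}
and applied to $\omega$-automatic equivalence relations of finite
index in \cite{LodS19}. Our chain is a variant of the familiar chain
of Dedekind cuts. Apart from the standard facts in
Section~\ref{S-prelim}, everything we need is proved below.

As by-products, we recover that the homogeneous set can be computed
and that an uncountable $\omega$-automatic partial order contains the
real line or an antichain of size~$\cont$.

\section{Preliminaries}\label{S-prelim}

\subsection{Ramsey theory}

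We write $[V]^2$ for the set of two-element subsets of~$V$. A
\emph{$(2,\ell)$-partition} $(V,E_1,\dots,E_\ell)$ consists of a set
$V$ of nodes and pairwise disjoint sets $E_i$ with union~$[V]^2$; its
size is $|V|$. A set $X\subseteq V$ is \emph{homogeneous} if
$[X]^2\subseteq E_i$ for some~$i$.

\begin{theorem}[Ramsey \cite{Ram30}]\label{T-Ramsey}
  For every finite $\ell$, an infinite $(2,\ell)$-partition has an
  infinite homogeneous set.
\end{theorem}

\subsection{$\omega$-languages}

Alphabets are finite and linearly ordered, with $0<1$, and $\le_\lex$
is the lexicographic order. Binary expansions embed the open unit
interval, and hence $(\bR,\le)$, into $(\{0,1\}^\omega,\le_\lex)$. The
factor of $x$ at positions $m,\dots,n-1$ is $x[m,n)$. For
$x\in\{0,1\}^\omega$, let $\supp(x)$ be the set of positions
carrying~$1$. An $\omega$-word is \emph{ultimately periodic} if it has
the form $rs^\omega$; such a word has only finitely many distinct
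suffixes.

An $\omega$-language is \emph{regular} if some B\"uchi automaton
accepts it. We read a pair of words over $\Sigma$ of the same finite
or infinite length as one word over $\Sigma\times\Sigma$. A binary
relation on $\Sigma^\omega$ is \emph{$\omega$-automatic} if it is
regular in this reading. For example, $C\times C$ is
$\omega$-automatic whenever $C$ is regular.

An \emph{$\omega$-semigroup} $S=(S_+,S_\omega)$ has a product
$S_+\times S_+\to S_+$, a mixed product $S_+\times S_\omega\to
S_\omega$, and an infinite product $(S_+)^\omega\to S_\omega$, all
written by juxtaposition. They are associative; in particular, an
infinite product keeps its value if its first factor is split off or
its factors are grouped into finite blocks. The words over an alphabet
$\Gamma$ form an $\omega$-semigroup
$\Gamma^\infty=(\Gamma^+,\Gamma^\omega)$. Homomorphisms preserve all
three products.

\begin{proposition}[see \cite{Buc62} and {\cite[Chapters I and II]{PerP04}}]
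  \label{P-facts}\leavevmode
  \begin{enumerate}[(a)]
  \item The regular $\omega$-languages are the finite unions of sets
    $UW^\omega$ with $U\subseteq\Gamma^*$ and $W\subseteq\Gamma^+$
    regular. In particular, every nonempty one contains an ultimately
    periodic word. They are closed under Boolean operations.
  \item Given B\"uchi automata for finitely many $\omega$-languages
    over $\Gamma$, one can compute a homomorphism $\delta$ from
    $\Gamma^\infty$ to a finite $\omega$-semigroup such that
    membership of $x$ in each of these languages depends only
    on~$\delta(x)$.
  \end{enumerate}
\end{proposition}

Part (b) is usually stated for one language; for several, take the
direct product.

Following \cite{Kus10}, we say that $H\subseteq\Sigma^\omega$ belongs
to $\cerCF$ if its complement is \emph{eventually regular
  context-free}, i.e., a finite union of sets $UW^\omega$ with $U$
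context-free and $W$ regular. It belongs to $\bLambda$ if
$(H,\le_\lex)$ contains a copy of $(\bR,\le)$.

\subsection{$\omega$-automatic $(2,\ell)$-partitions}

Let $(V,E_1,\dots,E_\ell)$ be a $(2,\ell)$-partition,
$L\subseteq\Sigma^\omega$ regular, and $h:L\to V$ surjective. We call
$x\in L$ a \emph{name} of the node~$h(x)$. The relations
\begin{align*}
  R_0&=\{(x,y)\in L^2\mid h(x)=h(y)\},\\
  R_i&=\{(x,y)\in L^2\mid \{h(x),h(y)\}\in E_i\}\qquad(1\le i\le\ell)
\end{align*}
partition $L^2$. If all of them are $\omega$-automatic, then $(L,h)$
is an \emph{$\omega$-automatic presentation}. For a class $\mathcal C$
of $\omega$-languages, Kuske's notation
\[
  (\kappa,\omega\mathsf A)\to(\lambda,\mathcal C)^2_\ell
\]
means that each such presentation of a partition of size $\kappa$
admits a set $H\subseteq L$ from $\mathcal C$ whose image $h(H)$ is a
homogeneous set of size~$\lambda$.

\section{Uncountable homogeneous sets}

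We prove the following theorem by combining Lemmas~\ref{L-N},
\ref{L-fork}, and~\ref{L-H} with Prop.~\ref{P-homogeneous}.

\begin{theorem}[Kuske {\cite[Section~3.1]{Kus10}}]\label{T-main}
  Let $\ell\ge2$ and let $(L,h)$ be an $\omega$-automatic presentation
  of an uncountable $(2,\ell)$-partition. Then there is $H\subseteq L$
  in $\cerCF\cap\bLambda$ such that $h(H)$ is homogeneous and has
  size~$\cont$. In particular,
  \[
    (\cont,\omega\mathsf A)\to(\cont,\cerCF\cap\bLambda)^2_\ell\ .
  \]
\end{theorem}

Since we assume only that the partition is uncountable, the proof also
yields the fact from \cite{BarKR08} that its size is then~$\cont$.

\subsection{The proof}\label{S-proof}

We begin with the chain, which does not depend on the presentation.
For $x,y\in\{0,1\}^\omega$, write $x\prec y$ if
$\supp(x)\subseteq\supp(y)$ and $\supp(y)\setminus\supp(x)$ is
infinite. Note that $x\prec y$ implies $x<_\lex y$.

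Given $\xi=\xi_0\xi_1\dots\in\{0,1\}^\omega$, set $k_0=1$ and
$k_{n+1}=2k_n+\xi_n$, so that $0<k_n<2^{n+1}$. Let $c(\xi)$ be the
concatenation of the \emph{blocks}
\[
  1^{k_n}\,0^{2^{n+1}-k_n}\qquad(n=0,1,2,\dots),
\]
and let $N=\{c(\xi)\mid\xi\in\{0,1\}^\omega\}$. For example,
\begin{align*}
  c(01\dots)&=10\ 1100\ 11111000\ \dots,\\
  c(10\dots)&=10\ 1110\ 11111100\ \dots.
\end{align*}

\begin{lemma}\label{L-N}\leavevmode
  \begin{enumerate}[(a)]
  \item If $\xi<_\lex\xi'$, then $c(\xi)\prec c(\xi')$.
  \item $N=K\setminus B\{0,1\}^\omega$, where $K=10(1^+0^+)^\omega$
    and $B$ is a context-free language.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $\xi$ and $\xi'$ first differ at position $m$. Then
  $k_n=k_n'$ for $n\le m$ and $k_{m+1}<k_{m+1}'$. The strict
  inequality persists, because $k_n<k_n'$ implies
  $k_{n+1}\le2k_n+1<2k_n'\le k_{n+1}'$. Since corresponding blocks of
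  the two words occupy the same positions, the claim follows.

  (b) A word from $K$ splits uniquely into blocks from $1^+0^+$. It
  lies in $N$ iff any two consecutive blocks $1^m0^n$ and
  $1^{m'}0^{n'}$ satisfy
  \[
    m'\in\{2m,2m+1\}\quad\text{and}\quad m'+n'=2(m+n)\ .
  \]
  So let $B$ be the union of the sets
  $(1^+0^+)^*\,1^m0^n1^{m'}0^{n'}1$ over all $m,n,m',n'\ge1$ that
  violate one of these conditions. A pushdown automaton accepts $B$ by
  guessing where the last two complete blocks start and which
  condition fails, and then comparing the two lengths in question.
\end{proof}

Now fix a presentation $(L,h)$ of $(V,E_1,\dots,E_\ell)$ with
$L\subseteq\Sigma^\omega$. By Prop.~\ref{P-facts}(b), there is a
homomorphism $\delta:(\Sigma\times\Sigma)^\infty\to S$ with $S$ finite
such that membership of $(x,y)$ in each of $R_0,\dots,R_\ell$ depends
only on $\delta(x,y)$. Then $\gamma(x)=\delta(x,x)$ defines a
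homomorphism $\gamma:\Sigma^\infty\to S$. Since $x\in L$ iff $(x,x)\in
R_0$, membership of $x$ in $L$ depends only on~$\gamma(x)$.

A \emph{fork} is a triple $(u,v,w)$ of nonempty finite words with
$|v|=|w|$ such that
\begin{enumerate}[(F1)]
\item $\gamma(v)=\gamma(w)=e$ for some $e\in S_+$ with $ee=e$ and
  $\gamma(u)e=\gamma(u)$, and
\item $uv^\omega$ and $uw^\omega$ belong to $L$ and name different
  nodes.
\end{enumerate}

\begin{lemma}\label{L-fork}
  If $V$ is uncountable, then there is a fork $(u,v,w)$ with
  $v<_\lex w$.
\end{lemma}

\begin{proof}
  For an idempotent $e\in S_+$, the language
  $W_e=\{s\in\Sigma^+\mid\gamma(s)=e\}$ is regular and closed under
  concatenation. Consider the countably many sets
  \[
    uW_e^\omega\quad\text{with $u\in\Sigma^+$, $ee=e$, and
    $\gamma(u)e=\gamma(u)$.}
  \]
  They cover $\Sigma^\omega$. Indeed, for any $\omega$-word $x$,
  Theorem~\ref{T-Ramsey} yields $0<n_0<n_1<\cdots$ and $e\in S_+$ with
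  $\gamma(x[n_i,n_j))=e$ for all $i<j$. Then $ee=e$, and we can take
  $u=x[0,n_1)$.

  As $V$ is uncountable, one of these sets, say $C=uW_e^\omega$,
  contains names of two different nodes. So the $\omega$-automatic
  relation $(C\times C)\cap(R_1\cup\dots\cup R_\ell)$ is nonempty. By
  Prop.~\ref{P-facts}(a), it contains a pair $(x,y)$ of ultimately
  periodic words.

  Write $x=us_0s_1s_2\cdots$ with all $s_n\in W_e$. Since $x$ has only
  finitely many suffixes, there are $0<i<j$ with
  $s_is_{i+1}\cdots=s_js_{j+1}\cdots$. Hence $x=urs^\omega$, where
  $r=s_0\cdots s_{i-1}$ and $s=s_i\cdots s_{j-1}$ lie in $W_e$. In the
  same way, $y=ur'(s')^\omega$ with $r',s'\in W_e$. The four words
  \[
    x=urs^\omega,\qquad ur^\omega,\qquad u(r')^\omega,\qquad
    ur'(s')^\omega=y
  \]
  all have the value $\gamma(u)e^\omega$ under $\gamma$, so all of
  them belong to $L$. The first and the last name different nodes,
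  hence so do two adjacent ones. Since
  $\gamma(ur)=\gamma(ur')=\gamma(u)$, one of the triples
  \[
    (ur,s,r),\qquad(u,r,r'),\qquad(ur',r',s')
  \]
  therefore satisfies (F1) and (F2). Rename it $(u,v,w)$. Both
  conditions are preserved if we replace $(v,w)$ by
  $(v^{|w|},w^{|v|})$, which makes the lengths equal, and if we
  exchange $v$ and~$w$. As $v\ne w$ by (F2), we can achieve
  $v<_\lex w$.
\end{proof}

\begin{definition}\label{D-H}
  For $u,v,w\in\Sigma^+$ with $|v|=|w|$ and $v<_\lex w$, let
  $g:\{0,1\}^\infty\to\Sigma^\infty$ be the homomorphism with
  \[
    g(0)=vv\quad\text{and}\quad g(1)=wv\ .
  \]
  We set $\chi(x)=u\,g(x)$ and $H_{u,v,w}=\chi(N)$.
\end{definition}

\begin{lemma}\label{L-H}
  The $\omega$-language $H_{u,v,w}$ belongs to $\cerCF\cap\bLambda$.
\end{lemma}

\begin{proof}
  The words $g(0)<_\lex g(1)$ have equal length. Hence $\chi$
  preserves $<_\lex$ on $\omega$-words, and $\chi(b)$ is a prefix of
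  $\chi(x)$ iff $b$ is a prefix of~$x$. By the first property and
  Lemma~\ref{L-N}(a), the map $\chi\circ c$ embeds
  $(\{0,1\}^\omega,\le_\lex)$ into $(H_{u,v,w},\le_\lex)$, so
  $H_{u,v,w}\in\bLambda$. By the second property and
  Lemma~\ref{L-N}(b),
  \[
    \Sigma^\omega\setminus H_{u,v,w}
    =\bigl(\Sigma^\omega\setminus\chi(K)\bigr)\cup\chi(B)\Sigma^\omega\ .
  \]
  Here $\chi(K)=u\,g(10)\,g(1^+0^+)^\omega$ is regular and
  $\chi(B)=u\,g(B)$ is context-free. By Prop.~\ref{P-facts}(a), the
  union is eventually regular context-free.
\end{proof}

\begin{proposition}\label{P-homogeneous}
  Let $(u,v,w)$ be a fork with $v<_\lex w$. There is $1\le i\le\ell$
  such that $(\chi(x),\chi(y))\in R_i$ whenever $x\prec y$.
\end{proposition}

\begin{proof}
  Put $p=\gamma(u)$, $e=\gamma(v)=\gamma(w)$, and $a=\delta(v,w)$. By
  (F1), we have $pe=p$ and $ee=e$. Moreover,
  \[
    \delta(g(0),g(0))=\delta(g(1),g(1))=e
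    \quad\text{and}\quad\delta(g(0),g(1))=ae\ .
  \]
  If $x\prec y$, then the letter $(1,0)$ does not occur in $(x,y)$,
  while $(0,1)$ occurs infinitely often. So there are
  $m_0,m_1,\ldots\ge0$ with
  \begin{equation}\label{E-value}
    \delta(\chi(x),\chi(y))
    =(p\,e^{m_0})(ae\,e^{m_1})(ae\,e^{m_2})\cdots=p(ae)^\omega\ ,
  \end{equation}
  where factors $e^0$ are omitted.

  The word $z=u(wv)^\omega$ belongs to $L$, because
  $\gamma(z)=pe^\omega=\gamma(uv^\omega)$. Hence $(uv^\omega,z)\in
  R_i$ for some $0\le i\le\ell$. Since
  $\delta(uv^\omega,z)=p(ae)^\omega$, every pair with this value lies
  in~$R_i$. This applies to the pairs in \eqref{E-value}, and also to
  $(z,uw^\omega)$, because
  \[
    \delta(z,uw^\omega)=p(ea)^\omega=pe(ae)^\omega=p(ae)^\omega\ .
  \]
  Thus $i=0$ would give $h(uv^\omega)=h(z)=h(uw^\omega)$, which (F2)
  excludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
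  Take the fork from Lemma~\ref{L-fork} and let $H=H_{u,v,w}$. Then
  $H\in\cerCF\cap\bLambda$ by Lemma~\ref{L-H}; in particular,
  $|H|=\cont$. By Lemma~\ref{L-N}(a) and Prop.~\ref{P-homogeneous},
  there is $i\ge1$ such that any two distinct words of $H$, taken in
  lexicographic order, form a pair in~$R_i$. Hence $H\subseteq L$, the
  map $h$ is injective on $H$, and $[h(H)]^2\subseteq E_i$.
\end{proof}

\subsection{Effectiveness}

The computability of the homogeneous set, stated in
\cite[Section~3.1.2]{Kus10}, can be read off the proof. Suppose we are
given B\"uchi automata for a presentation of an uncountable partition.
Condition (F1) consists of equations in a computable finite semigroup.
Condition (F2) asks whether one of the automata for $R_1,\dots,R_\ell$
accepts a given ultimately periodic word. Both are decidable, so we
can run through all triples until we meet a fork with $v<_\lex w$. By
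Lemma~\ref{L-fork}, this happens eventually. The proof of
Lemma~\ref{L-H} then describes the complement of $H_{u,v,w}$
explicitly, and the colour is the index $i$ with
$(uv^\omega,u(wv)^\omega)\in R_i$.

\subsection{$\omega$-automatic partial orders}

A partial order $(V,\sqsubseteq)$ is \emph{$\omega$-automatic} if, for
some surjection $h$ from a regular $\omega$-language $L$ onto $V$, the
conditions $h(x)=h(y)$ and $h(x)\sqsubseteq h(y)$ define
$\omega$-automatic relations.

\begin{corollary}[\cite{Kus10}, implicit in \cite{BarKR08}]
  An uncountable $\omega$-automatic partial order contains a copy of
  $(\bR,\le)$ or an antichain of size~$\cont$.
\end{corollary}

\begin{proof}
  Lemma~\ref{L-fork} and Prop.~\ref{P-homogeneous} do not use that the
  relations $R_1,\dots,R_\ell$ are symmetric. So we may let $R_1$,
  $R_2$, and $R_3$ consist of the pairs $(x,y)\in L^2$ for which
  $h(x)$ is, respectively, strictly below, strictly above, and
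  incomparable with~$h(y)$. As above, we obtain $H\in\bLambda$ and
  $i\in\{1,2,3\}$ such that $(x,y)\in R_i$ for all $x<_\lex y$
  from~$H$. If $i=3$, then $h(H)$ is an antichain of size $\cont$.
  Otherwise, $h(H)$ contains a copy of $(\bR,\le)$ or of the
  isomorphic order $(\bR,\ge)$.
\end{proof}

\section*{Open questions}

Kuske \cite{Kus10} asked whether the nodes of an $\omega$-automatic
graph that have an infinite anticlique among their neighbours always
form a regular set. A recent preprint \cite{WanW26} gives a negative
answer.

He also asked whether it is decidable that a given $\omega$-automatic
graph has a clique of size $\cont$. Our proof does not settle this,
since it gives no control over the colour. Consider his graph on
$(1^+0^+)^\omega$, in which two distinct words are adjacent if their
supports have finite intersection or finite symmetric difference. It
has a clique of size $\cont$ \cite[Section~3.3]{Kus10}. However, in
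any fork the word $v$ contains a~$1$, and both $g(0)$ and $g(1)$ end
in~$v$. So two distinct words of $H_{u,v,w}$ share infinitely many
$1$s and differ infinitely often, and every fork yields an
anticlique. A decision procedure would therefore need witnesses other
than forks.

\end{document}
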